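\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Blow-up criterion for NLS]{A short proof of a blow-up criterion
for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Du, Wu and Zhang proved that a negative-energy solution of
$iu_t+\Delta u+|u|^{p-1}u=0$, with $p$ odd and $p\ge 1+\frac4{N-2}$,
blows up in finite or infinite time. We prove this by applying the
second derivative test to one virial quantity with a cosine weight. No
cutoff function, gradient bound or propagation estimate is needed. The
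argument also covers the energy-subcritical case.
\end{abstract}

\maketitle

\section{Introduction}

The focusing nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
\left\{\begin{aligned}
&iu_t+\Delta u+|u|^{p-1}u=0,\qquad (t,x)\in\R\times\R^N,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
describes a wave moving in an attractive potential that it creates
itself, as a laser beam does in a self-focusing medium. The map
$u\mapsto\lambda^{2/(p-1)}u(\lambda^2t,\lambda x)$ sends solutions to
solutions and preserves the $\dot H^{s_c}$-norm of the data, where
\[
s_c=\frac N2-\frac2{p-1}.
\]
One speaks of the energy-subcritical, energy-critical and
energy-supercritical cases according as $s_c<1$, $s_c=1$ or $s_c>1$.
Writing $\|\cdot\|_q$ for the norm of $L^q(\R^N)$, the conserved mass,
momentum and energy are
\begin{gather*}
M(u)=\|u\|_2^2,\qquad P(u)=\Im\int\bar u\,\nabla u\,dx,\\
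E(u)=\|\nabla u\|_2^2-\frac2{p+1}\|u\|_{p+1}^{p+1}.
\end{gather*}

For $s_c\ge0$, Glassey \cite{Gl} showed that negative energy forces
blow-up in finite time if $xu_0\in L^2$. In certain ranges of $N$ and
$p$, this decay hypothesis was replaced by radial symmetry by Ogawa and
Tsutsumi \cite{OT}, and by partial symmetry and decay by Martel
\cite{Ma}. For general data with $0\le s_c<1$, blow-up in finite or
infinite time goes back to Glangetas and Merle \cite{GM}; see also
Nawa \cite{Na}, Holmer and Roudenko \cite{HR}, Akahori and Nawa
\cite{AN}, and Guo \cite{Gu}. Recently Yang \cite{Ya} and Liu and Yang
\cite{LY} excluded the infinite time case for $N\ge2$ and
$0<s_c\le\frac12$. Their results do not reach $s_c\ge1$, where one has
the following theorem of Du, Wu and Zhang \cite[Theorem 1.1]{DWZ}. Our
purpose is to give a simpler proof of it.

\begin{thm}\label{main}
Let $N\ge3$, let $p\ge1+\frac4{N-2}$ be an odd integer, and let $s>s_c$.
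Let $u$ be the solution of \eqref{NLS}, with maximal forward lifespan
$[0,T_{\max})$, for data $u_0\in H^s(\R^N)$ satisfying $E(u_0)<0$. Then
either
\begin{itemize}
\item $T_{\max}<\infty$ and $\|u(t)\|_{H^s}\to\infty$ as
$t\uparrow T_{\max}$; or
\item $T_{\max}=\infty$ and there are times $t_n\to\infty$ such that
\[
\lim_{n\to\infty}\|u(t_n)\|_q=\infty
\qquad\text{for every } q\in(p+1,\infty].
\]
\end{itemize}
The same alternative holds backward in time.
\end{thm}

\begin{remark}
The sequence $\{t_n\}$ does not depend on $q$. When
$H^s\not\subset L^q$, the norm $\|u(t_n)\|_q$ is allowed to be infinite.
\end{remark}

As in \cite{DWZ}, Galilean invariance weakens the hypothesis.

\begin{cor}\label{cor}
In Theorem \ref{main} it is enough to assume that $u_0\ne0$ and
$E(u_0)<|P(u_0)|^2/M(u_0)$.
\end{cor}

The proof also gives the energy-subcritical result of
\cite{HR,AN,Gu,DWZ}. For $0<s_c<1$, let $Q$ be the ground state of
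$-Q+\Delta Q+|Q|^{p-1}Q=0$, and put $\mu=(1-s_c)/s_c$.

\begin{thm}\label{sub}
Let $0<s_c<1$, and let $u_0\in H^1(\R^N)$ satisfy
\begin{equation}\label{threshold}
M(u_0)^\mu E(u_0)<M(Q)^\mu E(Q),\qquad
\|u_0\|_2^\mu\|\nabla u_0\|_2>\|Q\|_2^\mu\|\nabla Q\|_2.
\end{equation}
Then either $T_{\max}<\infty$ and $\|\nabla u(t)\|_2\to\infty$ as
$t\uparrow T_{\max}$, or $T_{\max}=\infty$ and
$\|\nabla u(t_n)\|_2\to\infty$ for some $t_n\to\infty$.
\end{thm}

The proof in \cite{DWZ}, the simplest one we know of, fixes $q$ and
supposes that $\|u(t)\|_q$ is bounded. It deduces a gradient bound, and
uses it with a first cutoff to keep the mass outside a ball of radius
$R$ small for a time proportional to $R$. A second cutoff localizes the
variance. The error terms in its virial identity are estimated by the
exterior mass, and two integrations in time give a contradiction.

We replace these steps by two observations. First, for the weight
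$\phi=2n^2\sum_j(1-\cos(x_j/n))$ the Hessian is diagonal and
$2N-\Delta\phi=\phi/n^2$. Thus the nonlinear error in the virial
identity carries the same weight as the virial quantity itself. Second,
it suffices to look at a single time, at which this quantity plus a
parabola is smallest. At that time the weighted $L^2$-norm of $u$ is
small and the weighted $L^{p+1}$-norm is not, so H\"older's inequality
makes all higher norms large.

The localized virial method is that of \cite{Gl,OT}, and the estimates
\eqref{initial} at time zero are those of \cite{DWZ}, adapted to our
weight. A bounded weight that controls its own localization error, namely
$R^2(1-e^{-|x|^2/R^2})$, was used by Nguyen and Dinh \cite{ND} for radial
solutions of a quadratic system; there the error is absorbed into the
kinetic term by a radial interpolation inequality. Measuring tails by
$1-\cos$ is familiar from L\'evy's continuity theorem, and adding a
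penalty to produce a minimum is the device behind Omori's maximum
principle \cite{Om}. What we contribute is the combination of these
devices in Section \ref{core}.

Section 2 contains the proofs of Theorem \ref{main} and Corollary
\ref{cor}, and Section 3 that of Theorem \ref{sub}.

\section{Proof of Theorem \ref{main}}

Both theorems follow from a statement about the functional
\[
K(u)=\|\nabla u\|_2^2-\frac{N(p-1)}{2(p+1)}\|u\|_{p+1}^{p+1}.
\]

\begin{thm}\label{key}
Let $N,p,s$ be as in Theorem \ref{main}, or let $0<s_c<1$ and $s=1$.
Suppose that $u\in C([0,\infty);H^s)$ solves \eqref{NLS} and that, for
some $b>0$,
\begin{equation}\label{Kneg}
K(u(t))\le-b\qquad\text{for all }t\ge0.
\end{equation}
Then there are times $t_n\to\infty$ such that $\|u(t_n)\|_q\to\infty$
for every $q\in(p+1,\infty]$.
\end{thm}

In both settings, Sobolev's embedding provides a finite $q_0$ with
\begin{equation}\label{emb}
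H^s\subset H^1\cap L^{q_0},\qquad
q_0>\max\Big\{p+1,\frac{N(p-1)}2\Big\}.
\end{equation}

\subsection{The local theory}

This subsection only records standard facts.

\begin{prop}\label{local}
Let $N,p,s$ be as in Theorem \ref{key}. Every $u_0\in H^s$ gives rise to
a unique maximal solution $u\in C([0,T_{\max});H^s)$. It conserves mass
and energy, and if $T_{\max}<\infty$ then $\|u(t)\|_{H^s}\to\infty$ as
$t\uparrow T_{\max}$. If $\phi$ is real, smooth and bounded together with
all its derivatives, then $I(t)=\int\phi|u(t)|^2dx$ is of class $C^2$,
and
\begin{align}
I'&=2\Im\int\bar u\,\nabla\phi\cdot\nabla u\,dx,\label{V1}\\
I''&=4\Re\sum_{j,k}\int\partial_j\partial_k\phi\,
\partial_ju\,\partial_k\bar u\,dx-\int\Delta^2\phi\,|u|^2dx\notag\\
&\qquad-\frac{2(p-1)}{p+1}\int\Delta\phi\,|u|^{p+1}dx.\label{V2}
\end{align}
\end{prop}

\begin{proof}
For $0<s_c<1$ and $s=1$ this is the classical $H^1$ theory; see
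\cite[Chapters 4 and 6]{Ca} and \cite{OT}. (One passes from compactly
supported to bounded weights by dominated convergence in the
time-integrated identities.) For the setting of Theorem \ref{main} we
recall the usual arguments, following \cite{BGT} for existence and
\cite{Ka} for uniqueness.

Choose $r\in(p-1,\infty)$ with $s>\frac N2-\frac2r$, and define $\gamma$
by $\frac2r+\frac N\gamma=\frac N2$. As $r>2$, the pair $(r,\gamma)$ is
admissible, and $H^{s,\gamma}\subset L^\infty$ because $s\gamma>N$. On
$[0,\delta]$ let $X=C_tH^s\cap L^r_tH^{s,\gamma}$. We use the Strichartz
and product estimates \cite[Theorem 2.3 and Lemma A.8]{Ta}:
\begin{align*}
\|v\|_X&\lesssim\|v(0)\|_{H^s}+\|iv_t+\Delta v\|_{L^1_tH^s},\\
\|fg\|_{H^\sigma}&\lesssim\|f\|_\infty\|g\|_{H^\sigma}
+\|f\|_{H^\sigma}\|g\|_\infty\qquad(\sigma\ge0).
\end{align*}
Since $F(u)=|u|^{p-1}u$ is a monomial in $u$ and $\bar u$, the product
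estimate gives, with $\alpha=1-\frac{p-1}r>0$,
\begin{align*}
\|F(u)-F(v)\|_{L^1_tH^s}&\lesssim
\delta^\alpha(\|u\|_X+\|v\|_X)^{p-1}\|u-v\|_X,\\
\|F(u)\|_{L^1_tH^\sigma}&\lesssim
\delta^\alpha\|u\|_X^{p-1}\|u\|_{L^\infty_tH^\sigma}.
\end{align*}
By the first bound, Picard iteration converges in $X$ for a time $\delta$
depending only on an upper bound for $\|u_0\|_{H^s}$, and the solution is
Lipschitz in the data. Restarting the solution near $T_{\max}$ gives the
blow-up alternative.

Fix $\sigma=s+N+4$. By the second bound, $\delta$ can be chosen so that,
in addition, the iterates stay bounded in $L^\infty_tH^\sigma$ whenever
$u_0\in H^\sigma$. For such data $u\in C_tH^\sigma$ by Duhamel's formula,
and direct computation gives the conservation laws and
\begin{align*}
\partial_t|u|^2&=-2\nabla\cdot\Im(\bar u\nabla u),\\
2\partial_t\Im(\bar u\,\partial_ju)&=
-4\sum_k\partial_k\Re(\partial_ju\,\partial_k\bar u)
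+\partial_j\Big(\Delta|u|^2+\frac{2(p-1)}{p+1}|u|^{p+1}\Big).
\end{align*}
Integration by parts yields \eqref{V1} and \eqref{V2}. All the
functionals involved are continuous on $H^s$, by \eqref{emb}. Hence the
time-integrated identities extend to $H^s$ data by density, and
$I\in C^2$.

Finally, let $u,v\in C_tH^s$ be solutions with the same data. Put
$m=q_0/(p-1)>N/2$ and $\frac2\rho=1-\frac1m$, so that
$H^1\subset L^\rho$. The estimate
$\|e^{it\Delta}f\|_\rho\lesssim|t|^{-N/(2m)}\|f\|_{\rho'}$, H\"older's
inequality and \eqref{emb} give, on compact time intervals,
\[
\|u(t)-v(t)\|_\rho\le C\int_0^t(t-\tau)^{-N/(2m)}
\|u(\tau)-v(\tau)\|_\rho\,d\tau.
\]
The kernel is integrable, so $u=v$.
\end{proof}

\subsection{The proof of Theorem \ref{key}}\label{core}

For $n=1,2,\dots$ let
\[
w_n(x)=2\sum_{j=1}^N\Big(1-\cos\frac{x_j}n\Big),\qquad
I_n(t)=n^2\int w_n|u(t)|^2dx.
\]
Then $0\le w_n\le4N$, and $\phi=n^2w_n$ satisfies
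\[
\partial_j\partial_k\phi=2\delta_{jk}\cos\frac{x_j}n,\qquad
\Delta\phi=2N-w_n,\qquad -\Delta^2\phi=\frac{2N-w_n}{n^2}.
\]
Insert these into \eqref{V2}. Since $\cos\le1$ and $K(u(t))\le-b$,
\begin{equation}\label{ineq}
I_n''(t)\le-8b+2\int w_n|u(t)|^{p+1}dx+\frac{2NM(u_0)}{n^2}.
\end{equation}
Since $w_n$ and $\partial_j\phi/n=2\sin(x_j/n)$ tend to zero pointwise
and boundedly, \eqref{V1} and dominated convergence give
\begin{equation}\label{initial}
I_n(0)=o(n^2),\qquad I_n'(0)=o(n).
\end{equation}

Put $\tau_n=1+|I_n'(0)|/b=o(n)$ and
\[
g_n(t)=I_n(t)+b(t-\tau_n)^2,\qquad t\ge0.
\]
We have $g_n'(0)<0$, and $g_n(t)\to\infty$ as $t\to\infty$ because
$I_n\ge0$. So $g_n$ attains its minimum at some $t_n>0$, where
\[
I_n(t_n)\le g_n(t_n)\le g_n(0)=o(n^2),\qquad I_n''(t_n)\ge-2b.
\]
In view of \eqref{ineq}, these two facts give
\begin{equation}\label{two}
\int w_n|u(t_n)|^2dx\to0,\qquad
\int w_n|u(t_n)|^{p+1}dx\ge3b-o(1).
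\end{equation}

Now let $q\in(p+1,\infty]$, and define $\theta\in(0,1)$ by
$\frac1{p+1}=\frac\theta2+\frac{1-\theta}q$. By H\"older's inequality for
the measure $w_n\,dx\le4N\,dx$,
\[
\|u(t_n)\|_{L^{p+1}(w_ndx)}\le
\|u(t_n)\|_{L^2(w_ndx)}^\theta
\big((4N)^{1/q}\|u(t_n)\|_q\big)^{1-\theta}.
\]
Thus \eqref{two} forces $\|u(t_n)\|_q\to\infty$. Taking $q=q_0$ shows
that $t_n\to\infty$, since $\|u(t)\|_{q_0}$ is bounded on bounded time
intervals by \eqref{emb}. \qed

\subsection{The proof of Theorem \ref{main}}

If $T_{\max}<\infty$, apply Proposition \ref{local}. If
$T_{\max}=\infty$, note that $N(p-1)\ge4$ implies
\[
K(u(t))\le E(u(t))=E(u_0)<0,
\]
and apply Theorem \ref{key} with $b=-E(u_0)$. For negative times,
consider the solution $\bar u(-t,x)$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\xi=-P(u_0)/M(u_0)$. The solution
\[
v(t,x)=e^{i(x\cdot\xi-t|\xi|^2)}u(t,x-2t\xi)
\]
has energy
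\[
E(u_0)+2\xi\cdot P(u_0)+|\xi|^2M(u_0)
=E(u_0)-\frac{|P(u_0)|^2}{M(u_0)}<0.
\]
It has the same lifespan and $L^q$-norms as $u$, and its $H^s$-norm is
comparable to that of $u$, uniformly in $t$. Apply Theorem \ref{main}
to $v$.
\end{proof}

\section{The proof of Theorem \ref{sub}}

We verify \eqref{Kneg} by the known trapping argument; see \cite{HR,DWZ}.
Put $a=N(p-1)/2>2$, so that $\mu(a-2)=p+1-a$, and let
$y(v)=\|v\|_2^\mu\|\nabla v\|_2$. By Weinstein's theorem \cite{We}, the
inequality
\[
\|v\|_{p+1}^{p+1}\le C_{\rm GN}\|\nabla v\|_2^a\|v\|_2^{p+1-a},
\qquad v\in H^1,
\]
with its best constant, is an equality at $v=Q$. Therefore
\[
M(v)^\mu E(v)\ge y(v)^2-\frac{2C_{\rm GN}}{p+1}\,y(v)^a,
\]
again with equality at $Q$. The conservation laws and the first condition
in \eqref{threshold} then show that $y(u(t))$ never equals $y(Q)$. By the
second condition and continuity, $y(u(t))>y(Q)$ for all $t$.

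Next, we have the identity
\[
M(v)^\mu K(v)=\frac a2M(v)^\mu E(v)-\Big(\frac a2-1\Big)y(v)^2,
\]
whose left side vanishes at $Q$ by Pohozaev's identity. Subtracting its
values at $u(t)$ and at $Q$ gives
\[
M(u_0)^\mu K(u(t))\le
\frac a2\Big(M(u_0)^\mu E(u_0)-M(Q)^\mu E(Q)\Big)<0.
\]
If $T_{\max}=\infty$, this is \eqref{Kneg}, so Theorem \ref{key} with
$q=q_0$ and \eqref{emb} give $\|u(t_n)\|_{H^1}\to\infty$. If
$T_{\max}<\infty$, Proposition \ref{local} gives
$\|u(t)\|_{H^1}\to\infty$. In either case it is the gradient that
diverges, because the mass is conserved. \qed

\end{document}
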